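\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cF}{\mathcal F}

\begin{document}

\title{How to pick your football team with a player on loan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two captains split $2m$ footballers into teams of equal size. They take turns to name a footballer, and each time the other captain decides which team that footballer joins. Narayanan recently proved Eccles's conjecture that the captain who names first cannot force the stronger team, deducing it from a parity theorem for games on increasing families. We give a short proof of the full parity theorem by strategy stealing. A single strategy serves for both parities: pretend to own a suitable element, and stop pretending when offered one that is at least as large.
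\end{abstract}

\maketitle

\section{Introduction}
In the game of \emph{football}, Alice and Bob share out a board of $2m$ real numbers. A turn has two steps: the \emph{picker} names an element of the board, and then the other player, the \emph{chooser}, moves it from the board into either player's hand. The players take it in turns to be picker, beginning with Alice. Once one hand holds $m$ elements, the rest of the board goes into the other hand, and a player wins by having the strictly larger total. The following result was conjectured by Eccles in 2015 and proved by Narayanan~\cite{Narayanan}, who also recounts its history.

\begin{theorem}\label{thm:football}
Whatever the $2m$ numbers on the board, Alice has no winning strategy in football.
\end{theorem}

The precise rules matter: Dey~\cite{Dey} showed that if the hands may have any size and are compared by their averages, then it is Alice who can avoid defeat on even boards.

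Narayanan obtains Theorem~\ref{thm:football} from a result about a wider class of games. Given a family $\cF\subset\binom{[n]}{k}$ of $k$-subsets of $[n]=\{1,\dots,n\}$, designate one player as the \emph{protagonist}, and play as above on the board $[n]$, with Alice again picking first. The protagonist's hand is \emph{full} when it has $k$ elements, and the other hand is full when it has $n-k$. Play ends the moment a hand is full, and what is left of the board goes into the other hand. The protagonist wins by finishing with a hand in $\cF$. This is \emph{Alice's $\cF$-game} or \emph{Bob's $\cF$-game}, according to who the protagonist is.

Call $\cF$ \emph{increasing} if, whenever $E\in\cF$, replacing an element of $E$ by a larger element of $[n]\setminus E$ gives another member of $\cF$; this is the same as being closed upwards in the pointwise order on $k$-sets. The main result of~\cite{Narayanan} is the following, where `wins' means `has a winning strategy in'.

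\begin{theorem}\label{thm:parity}
Let $0\le k\le n$, and let $\cF\subset\binom{[n]}{k}$ be increasing.
\begin{enumerate}[(i)]
\item For even $n$, Bob wins his $\cF$-game whenever Alice wins hers.
\item For odd $n$, Alice wins her $\cF$-game whenever Bob wins his.
\end{enumerate}
\end{theorem}

The proof in~\cite{Narayanan}, the only earlier one we know of, passes to a stronger statement about the players' `margins' of victory. That statement is checked separately for $k=1$ and $k=n-1$, and is then proved by two interlocking induction steps, one for each parity, which compare games with two elements removed.

Here we prove Theorem~\ref{thm:parity} with the theorem itself as the induction hypothesis, using one strategy for all $n$ and $k$. The idea is that a player who pretends to own one extra element sees a board of the opposite parity, and so can steal a strategy meant for the other player. Such pretence is the classical device of strategy stealing, due to Nash and used by Hales and Jewett~\cite{HalesJewett}; see~\cite{Beck}. We also owe three ideas to~\cite{Narayanan}: the monotonicity in Lemma~\ref{lem:exchange}, its use to accept every offer above a threshold, and the importance of the middle of the board. No result of that paper is assumed.

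Section~\ref{s:seats} sets up the language of seats and positions, and Section~\ref{s:proof} contains the proof. In Section~\ref{s:conclusion}, we note that Narayanan's stronger statement also follows from the argument.

\section{Seats and positions}\label{s:seats}
Fix an increasing family $\cF\subset\binom{[n]}{k}$. From now on, we take the side of the protagonist and call the other player the \emph{opponent}. We write $S+x$ for $S\cup\{x\}$.

\subsection*{Seats}
Each turn shrinks the board by one element and swaps the roles. So one player, who has the \emph{even seat}, picks exactly when the board has even size, and the other, who has the \emph{odd seat}, picks exactly when it has odd size. The even seat is Alice's if $n$ is even and Bob's if $n$ is odd. Both parts of Theorem~\ref{thm:parity} therefore say the same thing: \emph{if we can win in the even seat, then we can win in the odd seat.}

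\subsection*{Positions}
A \emph{position} $(S,T)$ consists of our hand $S$ and the opponent's hand $T$; its board is $X=[n]\setminus(S\cup T)$. Play from this position is again a game of the same kind, on the ordered set $X$ with the increasing family $\{E\subset X: S\cup E\in\cF\}$. Call a position \emph{good} if we can force a win from it in the even seat. If a hand is already full, this just means that we have won.

\begin{lemma}\label{lem:exchange}
Let $c\le y$ be on the board of a position $(S,T)$ with $|S|<k$. If $(S+c,T)$ is good, then so is $(S+y,T)$.
\end{lemma}

\begin{proof}
From $(S+y,T)$, follow a winning strategy for $(S+c,T)$ with the names of $c$ and $y$ interchanged. Where that strategy would finish with the hand $E\in\cF$, we finish with $E$ if $y\in E$, and with $(E\setminus\{c\})+y\in\cF$ otherwise.
\end{proof}

\subsection*{Symmetry}
To \emph{mirror} a play, rename each element $x$ as $n+1-x$ and send it to the opposite hand, leaving the players in their seats. This identifies the $\cF$-game, winner included, with the game for the family of $(n-k)$-sets
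\[
\cF'=\bigl\{\{n+1-x: x\in[n]\setminus E\}: E\in\cF\bigr\}.
\]
The family $\cF'$ is increasing, since complementing and reflecting each reverse the direction of a replacement.

\section{Proof of the main result}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Suppose that $(\emptyset,\emptyset)$ is good; we must win in the odd seat. We use induction on $n$. If $k\in\{0,n\}$, then no turn is played and the seats are irrelevant, so let $0<k<n$.

\medskip
\noindent\textbf{Choosing the loan.}
We first find the element that we shall pretend to own.

\begin{claim}\label{cl:loan}
There is an element $c\in[n]$ such that either
\begin{enumerate}[(a)]
\item $c\le n/2+1$ and $(\{c\},\emptyset)$ is good, or
\item $c\ge n/2$ and $(\emptyset,\{c\})$ is good.
\end{enumerate}
\end{claim}

\begin{proof}
Consider the first turn of our winning strategy in the even seat. If $n$ is even, let $c$ be the element that we name: both positions are good, and at least one of the inequalities holds. If $n$ is odd, let the opponent name $c=(n+1)/2$: both inequalities hold, and at least one of the positions is good.
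\end{proof}

Mirroring turns (b) into (a), so we may assume (a). Call an element \emph{small} if it is less than $c$, and \emph{large} otherwise. Then at most half of the elements of $[n]$ are small.

\medskip
\noindent\textbf{Stealing the strategy.}
We take the odd seat and pretend that $c$ is already in our hand, treating each real position $(S,T)$ as $(S+c,T)$. The pretend board has one element fewer than the real one, so in the pretend game we have the even seat, and we start from the good position $(\{c\},\emptyset)$. We follow a winning strategy for the pretend game until it ends or the opponent names a large element. Up to then, nobody names $c$, so every move is legal in both games and the pretend position stays good.

If the opponent names a large element $y$, at the real position $(S,T)$ say, then we take it. As $(S+c,T)$ is good, Lemma~\ref{lem:exchange} shows that the new real position $(S+y,T)$ is good. Its board has fewer than $n$ elements, so by induction we can win from it in the odd seat.

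Otherwise, the pretend game ends in our favour at some position $(S+c,T)$, the opponent having named only small elements. If $T$ is full, then our final hand is $[n]\setminus T$ in both games, and we have won. If not, then $S+c$ is full and belongs to $\cF$. Our real hand is then one element short, and since $\cF$ is increasing, any large element will complete it to a member of $\cF$.

\medskip
\noindent\textbf{Filling the last place.}
From here on, we name only large elements, take any large element that the opponent names, and refuse the small ones. Consider any moment at which we are still one element short and the board has odd size. The last pick, if there has been one, was the opponent's, so the opponent has made at least half of the picks since the start of the game, and has named a small element every time. Thus at least half of the elements removed from $[n]$ are small. It follows that at most half of those remaining are small, so the board contains a large element.

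Hence we always have a large element to name, and if the opponent's hand fills up first, the single element left for us is large. Either way, our last element is large, and we win.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:football}]
Let the numbers be $x_1\le\dots\le x_{2m}$, and let $\cF$ be the increasing family of those $E\in\binom{[2m]}{m}$ with $\sum_{i\in E}x_i>\sum_{i\notin E}x_i$. For either player, winning at football is the same as winning their $\cF$-game. If Alice had a winning strategy, then by Theorem~\ref{thm:parity} so would Bob, and playing these strategies against each other gives a contradiction.
\end{proof}

\section{Conclusion}\label{s:conclusion}
Although we did not need Narayanan's stronger statement~\cite[Theorem~2.1]{Narayanan}, it is what our argument gives when read from the opponent's side. In the language of seats, it is the following.

\begin{corollary}
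Let $0<k<n$, let $\cF\subset\binom{[n]}{k}$ be increasing, and let $c$ be an integer with $n/2\le c\le n/2+1$. If we can win in the even seat, then we can win in the odd seat from both $(\{c\},\emptyset)$ and $(\emptyset,\{c\})$.
\end{corollary}

\begin{proof}
The opponent defeats us exactly by finishing with a hand in the increasing family $\{[n]\setminus E: E\in\binom{[n]}{k}\setminus\cF\}$. Suppose that we cannot force a win in the odd seat from one of the two positions. The game is finite and has perfect information, so the opponent can force a win from that position in the even seat. Thus (a) or (b) of Claim~\ref{cl:loan} holds for the opponent's family. The rest of the proof of Theorem~\ref{thm:parity} needed only this, so the opponent can win the whole game in the odd seat. This contradicts our winning it in the even seat.
\end{proof}

Narayanan asks whether some parity rule survives when monotonicity is replaced by symmetry, for instance when the board is the edge set of a complete graph and $\cF$ is a graph property. Our argument does not answer this. The pretend game makes sense for any family, but to finish it we needed half of the board to consist of acceptable substitutes for the borrowed element, and we do not see how symmetry could supply these.

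\end{document}
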